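\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Markovian avoidance couplings]{Markovian avoidance couplings with polylogarithmically many vacant vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Markovian coupling of $n-O(\log^8 n)$ non-colliding simple random walks on the complete graph with $n$ vertices, with or without loops.
The best published Markovian construction for general $n$ has order $n/\log n$ walkers, while a theorem of Bates and Sauermann shows that every coupling leaves at least $\log n-1$ vertices vacant.
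In the proof, the walkers share time-shifted copies of one pattern of returns, a slow shuffle of the vertices hides the resulting structure, and the state of the construction is stored in the walkers' own positions.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}
Angel, Holroyd, Martin, Wilson, and Winkler \cite{AHMWW} defined an \emph{avoidance coupling} to be a family of walkers on a graph who move one after another in a fixed cyclic order and never share a vertex, although each of them, watched alone, performs a simple random walk.
The coupling is \emph{Markovian} if the law of each move depends only on whose turn it is and on where the walkers now stand.
Such walkers need no memory, no clock, and no shared randomness.
The basic problem is to find how many walkers can be accommodated on the complete graph $K_n$, or on the graph $K_n^*$ obtained by adding a loop at each vertex.

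For general $n$, the Markovian couplings in \cite{AHMWW} have order $n/\log n$ walkers.
Without the Markov property, $\lceil n/4\rceil$ walkers are possible \cite{AHMWW,F}.
In the other direction, Bates and Sauermann \cite[Theorem 1.2]{BS} proved that for $n\ge3$, no avoidance coupling on either graph has more than $\lceil n-\log n\rceil$ walkers.
These works leave two questions open.
Is there an upper bound $cn$ with $c<1$ \cite[Section 9]{AHMWW}?
And can a Markovian coupling have linearly many walkers for every $n$ \cite[Section 2.1]{BS}?
Our main result answers both.

\begin{thm}\label{main}
There is a constant $C_0$ such that for every $n\ge2$, each of $K_n$ and $K_n^*$ admits a Markovian avoidance coupling of at least $n-C_0\log^8 n$ walkers.
\end{thm}

Thus, if $M(n)$ is the largest number of walkers in a Markovian avoidance coupling on either graph, then for $n\geq3$,
\[
\log n-1\le n-M(n)\le C_0\log^8 n .
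\]
The logarithmic obstruction of \cite{BS} is therefore sharp up to the power of the logarithm, even under the Markov requirement.

That obstruction was found by studying a weaker object.
A \emph{$1$-avoidance coupling} of $k$ Bernoulli($p$) walkers consists of $k$ i.i.d.\ Bernoulli($p$) sequences, updated in cyclic order, no two of which ever have the value $1$ at the same moment.
Let $p_k$ be the supremum of those $p$ for which one exists.
Theorem \ref{main} determines the asymptotics of $p_k$.

\begin{thm}\label{oneavoid}
As $k\to\infty$, we have $(1-o(1))\log k\le 1/p_k-k\le O(\log^8k)$. In particular, $kp_k\to1$.
\end{thm}

The first inequality here comes from \cite[Theorem 1.1]{BS}.
Section \ref{background} discusses earlier work, and Section \ref{proofs} contains the proofs.

\begin{remark}
The exponent $8$ has not been optimized. We do not determine whether $n-M(n)=O(\log n)$.
\end{remark}

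\section{Background}\label{background}

\subsection{Markovian avoidance couplings}
For $n=2^{d+1}+1$, an arithmetic construction \cite[Theorem 6.1]{AHMWW} gives a Markovian coupling of $2^d$ walkers.
Sums and products of such couplings give $n/(8\log_2n)$ walkers on $K_n^*$ and $n/(56\log_2n)$ walkers on $K_n$ for all $n$ \cite[Theorem 7.1]{AHMWW}.
The bound $\lceil n/4\rceil$ comes instead from adding vertices one at a time, which is done in \cite{AHMWW} for $K_n^*$ and by Feldheim \cite{F} for $K_n$.
Both procedures introduce hidden variables and so lose the Markov property.
Our construction also has hidden variables, but they take only $e^{o(n)}$ values, few enough to be recorded in the configuration.

\subsection{Sources of the method}
The shuffle of Section \ref{shuffle} is a version of the random relabeling in \cite{F}, with many spare vertices in place of one.
Feldheim uses it to enlarge the graph, whereas we use it to erase long-range correlations.
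Its analysis follows a single card, as in work on semi-random transpositions \cite{MPS,P}.
In Section \ref{schedule}, a return after $b$ steps is charged the weight $1/b$, which is close to the weighting that drives the upper bound in \cite{BS}.
We also use three standard devices: small sample spaces obtained from Carath\'eodory's theorem (compare \cite{KM}), the greedy codes of Gilbert and Varshamov, and Reed--Solomon checksums.

\subsection{Related problems}
Avoidance couplings on other graphs are studied by Infeld \cite{I} and by Bates and Podder \cite{BP}.
Benjamini and Kozma \cite{BK} couple two walks on $\Z^4$ so that their traces are disjoint with positive probability.
For reflected Brownian motions, the analogues of Markovian avoidance couplings are the shy couplings of \cite{BBC}, which fail to exist in many domains.

\section{Proofs of Theorems \ref{main} and \ref{oneavoid}}\label{proofs}

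\subsection{Preliminaries}
We write $[N]=\{1,\dots,N\}$.

\begin{defn}
An \emph{avoidance coupling} of $k$ walkers is a process $(X_1(t),\dots,X_k(t))_{t\ge0}$ such that
\begin{itemize}
\item[(i)] (\emph{faithfulness}) each $X_j$ is a simple random walk;
\item[(ii)] (\emph{avoidance}) almost surely $X_i(t)\ne X_j(t)$ and $X_i(t+1)\neq X_j(t)$ whenever $i<j$.
\end{itemize}
It is \emph{Markovian} if the conditional law of $X_j(t)$, given all earlier moves, is a function only of $j$ and of the \emph{configuration} $(X_1(t),\dots,X_{j-1}(t),X_j(t-1),\dots,X_k(t-1))$.
\end{defn}

It suffices to treat large $n$. All implied constants are absolute. Set
\begin{gather*}
\ell=\lceil\log n\rceil,\qquad T=\lfloor n/\ell^2\rfloor,\qquad W=2\lfloor n/\ell^7\rfloor,\qquad R=\ell^5,\qquad s=19,\\
m=2\lfloor n/6-2000\ell^8\rfloor,\qquad N=m+1+6R .
\end{gather*}
We will couple $3m$ walkers, divided into \emph{teams} $J=0,\dots,m-1$ of three consecutive walkers.
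Times $t$ are called \emph{rounds}, and \emph{block} $r$ consists of the rounds $rT\le t<(r+1)T$.
Split the vertex set $[n]$ into three \emph{classes} $V_c$, $c\in\Z_3$, whose sizes differ by at most one.
Then $2000\ell^8\le |V_c|-N=O(\ell^8)$.

Here is the plan.
In each class, the vertices travel on $N$ abstract \emph{strands}.
A \emph{schedule} sends $s$ strands to each team in each round, and the vertices on them are offered to the team.
The schedule gives returns within $W$ rounds exactly the right law, and says nothing about later returns.
An independent \emph{shuffle} moves vertices between strands, so that later returns hardly matter and each team's offers are almost i.i.d.
Each walker removes the remaining error by occasionally choosing between two offers.
Finally, a team can distribute its offers among its members by an even or an odd permutation, and this stores one bit.

\begin{defn}
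A \emph{word} is an $s$-tuple of distinct \emph{letters} from $[N]$.
In a sequence of words, two entries are \emph{linked} if they have the same letter and lie in words at most $W$ apart.
\emph{Clusters} are the equivalence classes generated by this relation.
A \emph{symbol} consists of three words, one for each class, and a \emph{coin} in $\{0,1\}$.
Under the \emph{ideal law} these four parts are independent, the words are uniform, and the coin is $1$ with probability $\ell/n$.
\end{defn}

\begin{defn}\label{scheduledef}
Suppose each team has a symbol in each round.
A team is \emph{alert} in round $t$ if its coin is $1$ or if, in some class, its words in rounds $t-1$ and $t$ share a letter.
Now fix a class.
A \emph{site} is a triple $(J,t,i)$ with $t\ge0$ and $i\in[s]$; its letter is the $i$th letter of the word of team $J$ in round $t$.
The site is \emph{main} if $i=1$, and \emph{real} if it is main or $J$ is alert in round $t$.
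A \emph{schedule} assigns to each site a \emph{strand} in $[N]$ so that:
\begin{itemize}
\item[(S1)] two sites of one team, at most $W$ rounds apart, have the same strand if and only if they have the same letter;
\item[(S2)] if real sites $(J,t,i)$ and $(J',t',i')$ have the same strand, where $J\ne J'$ and $t\le t'\le t+1$, then $t'=t+1$ and $J'>J$.
\end{itemize}
\end{defn}

Walkers will only move to offers made at real sites. The other sites serve to keep the probabilistic analysis uniform.

\subsection{The shuffle}\label{shuffle}
Fix a class $V$, and write $|V|=N+u$. Note that $uW\ge2000n\ell$.
A \emph{labeling} is a bijection $\pi\colon[N+u]\to V$.
The vertex $\pi(x)$ is \emph{on strand $x$} if $x\le N$, and is \emph{resting} otherwise.

To obtain $\pi_t$ from $\pi_{t-1}$, choose a uniformly random $u$-subset $O_t\subset V$, independently of the past.
Its vertices go to the resting places in uniformly random order.
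The other vertices that were on strands stay there.
The other vertices that were resting go to the vacated strands by a uniformly random bijection.
Thus $\pi_t=\pi_{t-1}\circ\gamma_t$ for i.i.d.\ permutations $\gamma_t$. Two properties are immediate:
\begin{itemize}
\item[(F1)] A vertex that is on a strand at both times $t-1$ and $t$ is on the same strand.
\item[(F2)] If $\sigma$ is a uniform word independent of the shuffle, then $\pi_t(\sigma)$ is a uniform $s$-tuple of distinct vertices, independent of $(\pi_{t'})_{t'<t}$.
\end{itemize}

Fix $\pi_0$ and $M\le13T$. For a sequence of words $\sigma=(\sigma(1),\dots,\sigma(M))$, let
\[
L_\sigma(w)=\P\big(\pi_t(\sigma(t))=w(t)\text{ for all }t\in[M]\big).
\]
The next lemma says that long-range coincidences in $\sigma$ are nearly invisible. It is important that the error is multiplicative, however unlikely $w$ may be.

\begin{lemma}\label{forget}
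If $\sigma$ and $\sigma'$ agree at times $t\le W$ and have the same linked pairs of entries, then $L_{\sigma'}(w)=(1+O(n^{-2}))L_\sigma(w)$ for every $w$.
\end{lemma}

\begin{proof}
We first show that for every $\sigma$ and $w$,
\begin{equation}\label{lower}
L_\sigma(w)>0\quad\Longrightarrow\quad L_\sigma(w)\ge n^{-4sM}=e^{-o(n)}.
\end{equation}
Call the vertices of $w(t)$ \emph{due} at time $t$.
If $L_\sigma(w)>0$, then a vertex due at two consecutive times is due on the same strand, and a vertex due at time $1$ is on its strand or resting at time $0$.
Let $A_t$ be the event that $\pi_t(\sigma(t))=w(t)$ and that each vertex due at time $t+1$ but not at time $t$ belongs to $O_t$.
Given a past in which $A_{t-1}$ holds, or if $t=1$, each vertex due at time $t$ is already on its strand or is resting.
For $A_t$ it then suffices that three things happen.
First, $O_t$ contains the at most $2s$ vertices that must rest or must make room for a due vertex; none of these is due at time $t$.
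Second, $O_t$ avoids the $s$ vertices due at time $t$.
Third, the random bijection places at most $s$ vertices correctly.
This has probability at least $n^{-4s}$, which proves \eqref{lower}.

Next we reduce to a single renaming.
Take the clusters that begin after time $W$, in decreasing order of starting time, and give each its own letter, used nowhere in $\sigma$ or $\sigma'$.
This turns $\sigma$ and $\sigma'$ into the same sequence in at most $sM$ steps.
So it is enough to prove the lemma, with error $O(n^{-10})$, in the following case.
For some $t>W$, the letter $x$ does not occur in $\sigma(t-W),\dots,\sigma(t-1)$, the letter $x'$ does not occur in $\sigma$ at all, and $\sigma'$ is obtained by replacing $x$ with $x'$ from time $t$ on.

Let $S$ be the set of letters of $\sigma$ other than $x$, and let $U=[N]\setminus S$.
The \emph{location} of a vertex is its strand if that strand is in $S$, and is otherwise either ``in $U$'' or ``resting''.
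The vector of all locations is a Markov chain whose transition probabilities are invariant under renaming the vertices.
Given its whole trajectory, the vertices entering $U$ at each time are matched to the strands vacated in $U$ by independent uniform bijections.

Put $t_0=t-W-1$. We divide the time from $t_0$ to $t-1$ into $W/2$ \emph{double steps}, from $\tau-1$ to $\tau+1$, where $\tau=t_0+1,t_0+3,\dots,t-2$.
For each $\tau$, let $H$ be the set of vertices in $U$ at both times $\tau-1$ and $\tau+1$.
At time $\tau$ these vertices are in $U$ or resting.
Let $D$ be the set of vertices in $U$ at times $\tau-1$ and $\tau$ that rest at time $\tau+1$.
Let $\cE$ be the $\sigma$-algebra generated by $\pi_0,\dots,\pi_{t_0}$, by all locations at the times $\tau\pm1$, and by the locations at each time $\tau$ of the vertices outside the corresponding $H$.
It determines $H$, $D$, and $h=|H\cap O_\tau|$ for each double step.
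By the invariance just noted, given $\cE$ the sets $H\cap O_\tau$ are independent uniform $h$-subsets of the sets $H$.

Call a double step \emph{good} if $h\ge u/2$ and $|D|\ge u/2$.
Let $Y_1$ be the set of vertices not in $U$ at time $\tau-1$, and let $Y_2$ consist of $Y_1$ and the vertices not in $U$ at time $\tau$.
The step is good if $|O_\tau\cap Y_1|\le u/4$ and $|O_{\tau+1}\cap Y_2|\le u/4$.
Indeed, $D=O_{\tau+1}\setminus Y_2$, and a vertex of $O_\tau\setminus Y_1$ lies in $H$ unless it belongs to $O_{\tau+1}\cap Y_2$ or takes a strand vacated by a member of that set.
Since $|Y_2|=o(n)$, each double step fails to be good with conditional probability at most $2\cdot2^u\,o(1)^{u/4}\le e^{-u}$, given the past. Hence
\begin{equation}\label{goodsteps}
\P(\text{fewer than $W/4$ double steps are good})\le2^{W/2}e^{-uW/4}\le e^{-n}.
\end{equation}

Now condition on $\cE$. For one double step, let $Q(y,z)$ be the probability that the strand in $U$ holding $y$ at time $\tau-1$ holds $z$ at time $\tau+1$.
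The matrix $Q$ is doubly stochastic, and the occupant of any fixed strand of $U$ is a Markov chain with these transition matrices.
We claim that for a good step and any function $f$ with sum zero,
\begin{equation}\label{contract}
\|Qf\|_2^2\le\Big(1-\frac{u}{16n}\Big)\|f\|_2^2 .
\end{equation}
The vertices in $U$ at time $\tau+1$ are those of $H$, those of a set $E_1$ that entered $U$ at time $\tau$, and those of a set $E_2$, disjoint from $H$, that entered at time $\tau+1$.
At most $u$ vertices enter at each time, and a given vertex of $H$ rests at time $\tau$ with probability $h/|H|$. Therefore
\[
Q(y,z)\ge\frac1{2|H|}\quad\text{for }(y,z)\in\big(D\times(H\cup E_2)\big)\cup(H\times E_1),
\]
and $Q(y,y)\ge1/2$ for $y\in H$.
Let $\bar f$ be the average of $f$ over $H$, so that $\sum_{z'\in H}(f(z)-f(z'))^2\ge|H|(f(z)-\bar f)^2$ for every $z$.
Write $\Var_yf=\frac12\sum_{z,z'}Q(y,z)Q(y,z')(f(z)-f(z'))^2$. The bounds above give
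\[
\sum_{y\in D}\Var_yf\ge\frac{|D|}{8|H|}\sum_{z\in H\cup E_2}(f(z)-\bar f)^2,
\qquad
\sum_{y\in H}\Var_yf\ge\frac14\sum_{z\in E_1}(f(z)-\bar f)^2 .
\]
Since $\|f\|_2^2-\|Qf\|_2^2=\sum_y\Var_yf$ and $\|f-\bar f\|_2\ge\|f\|_2$, we obtain \eqref{contract}.

The other steps do not increase the norm, and $(1-u/16n)^{W/8}\le n^{-15}$.
So outside the event in \eqref{goodsteps}, each of $\pi_{t-1}(x)$ and $\pi_{t-1}(x')$ takes each of its $|U|$ possible values with conditional probability $(1+O(n^{-10}))/|U|$.

Finally, the event $A$ that $\pi_{t'}(\sigma(t'))=w(t')$ for all $t'<t$ belongs to $\cE$.
By the symmetry among the strands of $U$, there is a single function $F\geq0$ such that
\[
L_\sigma(w)=\E\big[\mathbf 1_AF(\xi,\pi_{t-1}(x))\big],\qquad L_{\sigma'}(w)=\E\big[\mathbf 1_AF(\xi,\pi_{t-1}(x'))\big].
\]
Here $\xi$ is the vector of locations at time $t-1$, and $F$ is the conditional probability of seeing $w(t),\dots,w(M)$.
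As $\xi$ is $\cE$-measurable, it follows that $|L_\sigma(w)-L_{\sigma'}(w)|\le O(n^{-10})L_\sigma(w)+e^{-n}$.
If either probability is positive, then \eqref{lower} absorbs the last term.
\end{proof}

The shuffle uses too much randomness to be recorded, so we replace it with a cheaper one.

\begin{lemma}\label{cheap}
There is a law for $(\gamma_1,\dots,\gamma_T)$, supported on $e^{o(n)}$ of the original sequences, with the following property.
If independent samples from it are used in successive stretches of $T$ steps, then $L_\sigma(w)$ is unchanged for all $\pi_0$, $M\le13T$, $\sigma$, and $w$.
\end{lemma}

\begin{proof}
Consider the events that prescribe at most $13sT$ values of the form $(\gamma_1\circ\dots\circ\gamma_i)(x)$ with $i\le T$.
There are $e^{O(T\log n)}=e^{o(n)}$ of them.
By Carath\'eodory's theorem, some law supported on $e^{o(n)}$ of the original sequences gives them all their original probabilities.
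To compute the vertices $\pi_t(\sigma(t))$, we can work through the stretches from last to first.
In each stretch we evaluate at most $13sT$ such values, at arguments determined by $\sigma$ and the later stretches.
So the joint law of the results is unchanged.
\end{proof}

\subsection{The schedule}\label{schedule}
Let $d(J)\in\{0,\dots,T-1\}$ be the residue of $J$ modulo $T$, which we call the \emph{delay} of team $J$.

\begin{lemma}\label{schedulelemma}
There are i.i.d.\ \emph{seeds} $(\omega_r)_{r\in\Z}$, each taking $e^{o(n)}$ values, that determine symbols for all teams and a schedule for each class, with the following properties.
\begin{itemize}
\item[(a)] The symbols of each team $J$ are i.i.d.\ with the ideal law. Those in the rounds $t$ with $rT\le t-d(J)<(r+1)T$ are determined by $\omega_r$.
\item[(b)] At most $R$ teams are alert in any round.
\item[(c)] There are variables $(G_r)_{r\ge0}$ with values in a set of size $e^{o(n)}$, where $G_r$ is determined by $(\omega_i)_{i\le r+10}$, such that the symbols and schedules in block $r$ are a fixed function of $G_r$, and $G_{r+1}$ is a fixed function of $(G_r,\omega_{r+11})$.
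\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: symbols.}
In a sequence of symbols, give an entry \emph{weight} $1/b$ if it is linked to an earlier entry of the same class and the nearest such entry is $b$ positions back. Otherwise give it weight $0$.
Call a string of $T$ symbols \emph{tame} if, taken on its own, it has no cluster with more than $\ell$ entries, its total weight is at most $\ell$, and at most $\ell$ of its coins equal $1$.

An ideal i.i.d.\ string fails to be tame with probability $\theta\le1/n$.
To see this, reveal the entries one at a time; each takes any given value with conditional probability at most $2/N$.
So the expected number of increasing chains of $\ell+1$ entries, each linked to the next, is at most $3sT(2sW/N)^\ell\le n^{-2}$.
The conditional means of the weights sum to $O(T\ell/N)=O(1/\ell)$, and the means of the coins also sum to $O(1/\ell)$.
If variables in $[0,1]$ have conditional means summing to at most $\lambda$, then their sum exceeds $\ell$ with probability at most $\exp((e^3-1)\lambda-3\ell)$. This gives the claim.

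The seed $\omega_r$ contains an ideal string $Z_r$ conditioned to be tame.
Independently, with probability $m\theta$, it also names a uniformly random \emph{exceptional} team, together with an ideal string conditioned not to be tame.
Let $Z$ be the sequence having $Z_r$ in positions $rT,\dots,(r+1)T-1$.
Form $Z^J$ from $Z$ by substituting the non-tame string for $Z_r$ whenever $J$ is the exceptional team of $\omega_r$.
The symbol of team $J$ in round $t$ is $Z^J(t-d(J))$.
Each team is exceptional with probability $\theta$, so (a) holds.

Since $\ell W=o(T)$, a cluster of $Z$ meets at most two strings and has at most $2\ell$ entries.
An entry whose nearest earlier link lies in the previous string has weight at most $1/j$, where $j$ is its place in its own string.
Hence each string has total weight $O(\ell)$ in $Z$.
For a cluster $C$ of $Z$ with at least two entries, let $\beta(C)\le W$ be the least distance between two of its entries.
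Say that $C$ has \emph{generation} $r$ if it begins in $Z_r$. Then
\begin{equation}\label{weights}
\sum_{C\text{ of generation }r}\frac1{\beta(C)}=O(\ell),
\end{equation}
and so each generation has $O(\ell W)$ such clusters.

Divide the teams into $O(\ell^2)$ \emph{lanes} according to the value of $\lfloor J/T\rfloor$.
In a given round, the teams of a lane read distinct positions from at most two strings, and only $O(\ell)$ of these positions cause an alert in $Z$.
Allowing for $O(1)$ exceptional teams, we find that $O(\ell^3)$ teams are alert in each round. This proves (b).

For the rest of the proof we fix a class.
The \emph{slot} of a site $(J,t,i)$ is $J-t\in\Z_{m+1}$.
We identify the first $m+1$ strands with the slots, and split them into three sets $P_1,P_2,P_3$ of nearly equal size.
The other $6R$ strands form the \emph{pool}.
Giving each main site its slot as its strand would satisfy (S2) among main sites, but would produce no returns within $W$ rounds.
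We modify this assignment to produce the required ones.
In Steps 2 and 3 we pretend that $Z^J=Z$ for all $J$.

\medskip
\emph{Step 2: jobs.}
For a cluster $C$ with at least two entries, put $g=\max\{1,\beta(C)-1\}$ and choose a phase $\phi\in\Z_g$.
Cut each lane into \emph{groups} of at most $g$ teams, cutting before every team whose delay is congruent to $\phi$.
A group and an entry $(p,i)$ of $C$ determine a \emph{run}, consisting of the sites $(J,p+d(J),i)$ with $J$ in the group.
All sites of a run have the same slot.
For example, if $C$ has entries at positions $0$ and $3$, then $g=2$. The group $\{0,1\}$ has one run in rounds $0,1$ and another in rounds $3,4$, and a single strand can serve both.

We can choose the phases so that
\begin{equation}\label{runs}
O(\ell^4)\text{ runs begin or end in each round.}
\end{equation}
Indeed, choose them independently and uniformly, using the same phase in all lanes.
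In a given lane and round, at most $s$ runs begin at the first team of the lane, and at most $s$ end at its last team.
The number of runs of $C$ that begin or end at a cut is at most $4\ell$ and has mean $O(\ell/\beta(C))$.
By \eqref{weights} and Chernoff's bound, the sum over one generation is $O(\ell^2)$ with probability at least $1-n^{-2}$.
The sites of generation $r$ lie in blocks $r,r+1,r+2$.
A union bound over these rounds and the lanes gives a suitable choice for each generation, depending only on nearby seeds.

Two groups for the same cluster and lane \emph{clash} if a site in a run of one is at most one round from a site in a run of the other.
A given group clashes with at most three groups for each ordered pair of entries.
So we can color the groups with $O(\ell^2)$ colors, giving clashing groups different colors.
A \emph{job} is the union of all runs with a given cluster, lane, and color. By the coloring and the choice of $g$,
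\begin{equation}\label{jobs}
\text{two sites of a job at most one round apart lie in the same team or the same run.}
\end{equation}
Each generation has $O(\ell^5W)=O(n/\ell^2)$ jobs, which together use $O(\ell^4W)$ slots. Each job uses at most $2\ell$ slots.

\medskip
\emph{Step 3: strands for the jobs.}
Call two jobs \emph{contemporary} if their generations differ by at most $3$. This holds whenever they have sites at most $W$ rounds apart.
Going through the generations in order, choose for each job $\Gamma$ a strand $a(\Gamma)\in P_1$ so that:
\begin{itemize}
\item[(J1)] $a(\Gamma)$ is neither the strand of another contemporary job nor a slot of any contemporary job;
\item[(J2)] $a(\Gamma)$ has cyclic distance more than $W$ from each slot of $\Gamma$, and from the strand of each other contemporary job that shares a slot with $\Gamma$.
\end{itemize}
Condition (J1) excludes $o(n)$ values.
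A site in lane $e$ that reads position $p$ has slot $eT-p$.
So during a bounded number of generations, a given slot arises from $O(1)$ pairs $(e,p)$ and belongs to $O(\ell^2)$ jobs.
Thus (J2) excludes $O(\ell^3W)=o(n)$ values, and the choice is possible.

Give the strand $a(\Gamma)$ to every site of $\Gamma$.
A main site outside all jobs receives its own slot as its strand, with one exception.
In any round in which $\Gamma$ has a main site in slot $q$, the main site in slot $a(\Gamma)$, if there is one, receives the strand $q$. We call it a \emph{filler}.
By \eqref{jobs} and (J1), in each round this changes the identity assignment by disjoint transpositions.

The sites assigned so far satisfy (S1).
Take two sites of one team at most $W$ rounds apart, so that their slots are at distance at most $W$.
If they have the same letter, then they lie in one job and have the same strand.
Conversely, suppose both have strand $x$.
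If both lie in jobs, then it is the same job by (J1), and the letters agree.
Every other case is impossible.
A job site and a filler would violate (J1).
A main site in slot $x$ together with a job site or a filler would violate the first part of (J2).
Two fillers would violate the second part.
Finally, the team does not have two main sites in slot $x$ within $W$ rounds.

\medskip
\emph{Step 4: exceptional teams.}
Call a site of team $J$ \emph{ordinary} if its cluster in $Z$ avoids the strings replaced in $Z^J$ and is also a cluster of $Z^J$. Otherwise call it \emph{special}.
The special sites of $J$ form a union of clusters of $Z^J$.
A site can be special only if its team is exceptional for the string that it reads or for an adjacent one.
So each round has at most $4s$ special sites.

Discard the strands of the special sites.
At the first site of each special cluster, choose for the whole cluster a strand in $P_2$ that is not used by another special cluster with a site in that round or the preceding $W$ rounds.
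This excludes $O(W)$ values.
A cluster has no gap longer than $W$, so two special sites at most $W$ rounds apart have the same strand exactly when they belong to the same team and cluster.
We call the assignment now reached \emph{provisional}.

\medskip
\emph{Step 5: repairs.}
Call a site \emph{plain} if it is ordinary and lies in no job. Its cluster is then a singleton.
A plain real site is \emph{defective} if
\begin{itemize}
\item[(D1)] it is not main; or
\item[(D2)] its strand is also at a special site of the same team at most $W$ rounds away; or
\item[(D3)] its strand is also at another real site at most one round away, and that site is not a main site of the same slot.
\end{itemize}
Each round has $O(\ell^3)$ sites of type (D1) and $O(1)$ of type (D2).
In (D3), either the other site is special or not main, or else the strand changes slot because a run begins or ends.
A strand is at no more than one plain main site per round, so \eqref{runs} shows that each round has $O(\ell^4)\le R$ defective sites.

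The assigned sites that are not defective satisfy (S1), by Steps 3 and 4 and by (D2).
They also satisfy (S2).
For a pair that includes a plain site this follows from (D3), since main sites of one slot in rounds $t$ and $t+1$ belong to teams $J$ and $J+1$.
For two job sites it follows from (J1) and \eqref{jobs}, and for two special sites from Step 4.
A job site and a special site have different strands, as $P_1\cap P_2=\varnothing$.

Treat the defective sites in chronological order. For a defective site of team $J$ in round $t$, choose $x\in P_3$ such that:
\begin{itemize}
\item[(R1)] $x$ is not the provisional strand of a site of $J$ within $W$ rounds of $t$;
\item[(R2)] $x$ has not been chosen for another defective site in rounds $t-W,\dots,t$;
\item[(R3)] the sites with provisional strand $x$ in rounds $t-1,t,t+1$ belong to teams that so far have no evicted site in round $t-W-1$ or later.
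\end{itemize}
Since $x\in P_3$, the sites in (R3) are plain main sites. There are at most three, and they belong to different teams by Step 3.
Give $x$ to the defective site, and \emph{evict} those sites in (R3) that are not themselves defective.
Each round then has at most $3R$ evicted sites, so (R1)--(R3) exclude only $O(RW)=o(n)$ values.
Give the evicted sites of each round distinct strands from the pool, using one half of the pool in even rounds and the other half in odd rounds.

The strand of a repaired or evicted site now occurs at no other site within one round, and at no other site of its team within $W$ rounds.
So (S1) and (S2) hold for all assigned sites, and these include all real sites.

\medskip
\emph{Step 6: the remaining sites.}
The unassigned sites are plain and not real, so only (S1) constrains them.
Divide time into intervals of $W$ rounds, and use the two halves of $[N]$ in alternate intervals.
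For each team and interval, give the unassigned sites distinct strands from the appropriate half, avoiding those assigned to the team in Steps 3--5 within $W$ rounds of the interval.
This completes the schedule.

\medskip
\emph{Step 7: memory.}
At every choice above, take the first admissible option. Let $G_r$ consist of
\begin{itemize}
\item $\min\{r,10\}$ and the residue of $rT$ modulo $2W(m+1)$;
\item the seeds $\omega_{r-10},\dots,\omega_{r+10}$;
\item the strands of the jobs of generations $r-3,r-2,r-1$;
\item the strands of the special sites, and the repairs, in the $4W$ rounds before block $r$.
\end{itemize}
These are all the data consulted when the construction is continued through block $r$ and $4W$ rounds beyond it.
Hence $G_r$ determines the schedules in block $r$, and $(G_r,\omega_{r+11})$ determines $G_{r+1}$.
It takes $O((T+\ell^5W+RW)\log n)=O(n/\ell)$ bits to write down $G_r$, which proves (c).
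\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take the schedules from Lemma \ref{schedulelemma}.
Independently for each class $c$, run a shuffle $(\pi^c_t)$ from a fixed labeling at time $-1$, using an independent sample from Lemma \ref{cheap} in each block.
We call the seeds and shuffles together the \emph{environment}.
The \emph{offer} at a site $(J,t,i)$ of class $c$ is the vertex that $\pi^c_t$ puts on its strand.
A team's $3s$ offers in a round are distinct.
By (F1) and (S1), a team that is offered the same vertex in rounds $t-1$ and $t$ is alert in round $t$.

\medskip
\emph{The law of the offers.}
Let $t$ lie in block $r\ge12$, and put $t_*=(r-12)T$.
Let $\cF_t$ be generated by the seeds $(\omega_i)_{i\le r-2}$ and the labelings before round $t_*$.
Fix a team, and consider the conditional law, given $\cF_t$, of its offers and coins in rounds $t_*,\dots,t$.
By Lemma \ref{schedulelemma}(c), this law depends only on $t-t_*$, on $G_{r-12}$, and on the labelings in round $t_*-1$.

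\begin{lemma}\label{offers}
This law agrees pointwise, up to a factor $1+O(n^{-2})$, with a law of the following kind.
The six tuples of offers and the two coins in rounds $t-1$ and $t$ are independent of each other and of the earlier rounds.
Each tuple is uniform among $s$-tuples of distinct vertices of its class, and each coin is Bernoulli$(\ell/n)$.
\end{lemma}

\begin{proof}
The team's letters and strands in the first $W$ rounds of the window are $\cF_t$-measurable.
By (S1), in each class there is an $\cF_t$-measurable permutation $\psi$ of $[N]$ that maps these letters to these strands.
Condition on all the seeds.
Let $\sigma$ be the team's sequence of strands in the window, and let $\sigma'$ be the image of its sequence of letters under $\psi$.
By (S1), Lemma \ref{forget} applies to $\sigma$ and $\sigma'$.
So at the cost of a factor $1+O(n^{-2})$, we may compute the offers from $\sigma'$, and by Lemma \ref{cheap} we may use the original shuffle.
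Now average over the seeds not in $\cF_t$.
By Lemma \ref{schedulelemma}(a), the symbols in rounds $t-1$ and $t$ are independent ideal symbols, independent of $\cF_t$ and of the team's earlier symbols.
The result follows from (F2).
\end{proof}

\emph{The moves.}
In each class, call the first of the $19$ offers \emph{main}, the next three \emph{tests}, and split the last fifteen into three lists of five \emph{reserves}.
For $b\in\Z_3$, the team's \emph{bundle} $b$ in round $t$ consists of the main offer of class $b$, the $b$th test of each class, and the $b$th list of reserves of class $t\bmod3$.
The three bundles are disjoint.

In each round, each team draws a bijection from its members to its bundles, independently given the environment.
An alert team draws uniformly from all six bijections.
Any other team draws uniformly from the three of a prescribed parity, which is a function of the environment to be specified below.
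In either case each member receives each bundle with probability $1/3$.
So the bundle indices of any one walker are i.i.d.\ uniform and independent of the environment.

The coupling starts in round $12T$, with each walker on the main offer of its bundle.
Now let $t>12T$, and consider a walker at vertex $x$.
Let $V_x$ be the set of neighbors of $x$, which is $[n]\setminus\{x\}$ on $K_n$ and $[n]$ on $K_n^*$.
A vertex is \emph{blocked} if it lies outside $V_x$ or belonged to a teammate's bundle in round $t-1$.
The walker's \emph{proposal} is the main offer of its new bundle if that is not blocked, and otherwise the first unblocked reserve of that bundle.
Such a reserve exists: every blocked vertex lies in a bundle of round $t-1$, and those bundles contain only four vertices of class $t\bmod 3$.
The walker also picks one of its three tests uniformly at random.

Let $\cH_t$ be generated by $\cF_t$, the team's offers up to round $t-2$, its coins up to round $t-1$, the offers in the walker's own bundle in round $t-1$, and the walker's bundle indices and private random choices up to round $t-1$.
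For distinct $v,v'\in V_x$, define
\begin{align*}
\mu(v)&=\P(\text{the proposal is }v\mid\cH_t),\\
\nu(v,v')&=\P(\text{the coin is $1$, the main offer is $v$, the picked test is $v'$, neither is blocked}\mid\cH_t),\\
f(v,v')&=\max\{\mu(v)-\mu(v'),0\}/|V_x| .
\end{align*}
When the event defining $\nu(v,v')$ occurs, the walker moves to $v'$ with probability $f(v,v')/\nu(v,v')$.
In all other cases it moves to its proposal.

\medskip
\emph{Faithfulness.}
The $\sigma$-algebras $\cH_t$ increase, and by induction the walker's positions before round $t$ are $\cH_t$-measurable.
We estimate $\mu$ and $\nu$ using Lemma \ref{offers}.
Given $\cH_t$, a vertex $v\in V_x\cap V_c$ is the main offer with probability $(1+O(n^{-2}))/(3|V_c|)$, and is then blocked with probability $O(1/n)$.
The probability that the main offer is blocked and that $v$ is a reserve is $O(n^{-2})$. Hence
\[
\mu(v)=\frac1n+O(n^{-2}),\qquad\text{and similarly}\qquad\nu(v,v')\ge\frac{\ell}{2n^3}.
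\]
So $f(v,v')=O(n^{-3})\le\nu(v,v')$, and the rule is well defined.
Given $\cH_t$, the walker moves to $v\in V_x$ with probability
\[
\mu(v)-\sum_{v'\neq v}\big(f(v,v')-f(v',v)\big)=\mu(v)-\sum_{v'\in V_x}\frac{\mu(v)-\mu(v')}{|V_x|}=\frac1{|V_x|}.
\]
It therefore performs a simple random walk exactly.

\medskip
\emph{Avoidance.}
In a team that is not alert, no offer is blocked and the coin is $0$, so every member moves to its main offer.
Thus walkers only use offers at real sites, and (F1) and (S2) rule out collisions between different teams.
Within a team, the members use disjoint bundles, and no member moves to a vertex from a teammate's previous bundle.

\medskip
\emph{The Markov property.}
Fix a prime $q$ with $n<q\le2n$. For $t$ in block $r\ge12$, let $\Sigma_t$ consist of the residue of $t$ modulo $3T$, the variable $G_{r-12}$, the seeds $\omega_{r-1},\dots,\omega_{r+10}$, the samples that drive the shuffles in blocks $r-12,\dots,r$, and the checksums
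\begin{equation}\label{checksum}
\sum_{x=1}^{|V_c|}x^i\,\pi^c_t(x)\bmod q,\qquad c\in\Z_3,\quad0\le i<T .
\end{equation}
Then $\Sigma_t$ takes values in a fixed set of size $e^{o(n)}$, and $\Xi_t=(\Sigma_t,\pi^0_t,\pi^1_t,\pi^2_t)$ is a time-homogeneous Markov chain.
By undoing the shuffles, we can recover from $\Xi_t$ the labelings back to round $t_*-1$, and so all offers, coins, and alerts in rounds $t_*,\dots,t$.
Consequently, a walker's functions $\mu$ and $\nu$, and its blocked set, are determined by $\Xi_t$ and its position $x$; its previous bundle is the one containing $x$.

Give the possible values of $\Sigma_t$ codewords in $\{0,1\}^{m/2}$ at pairwise Hamming distance greater than $2R$.
This can be done greedily, because each codeword excludes at most $n^{2R}=e^{o(n)}$ strings.
We now specify the parities.
In round $t$, the first $m/2$ teams are prescribed the successive bits of the codeword of $\Sigma_t$.
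The last $m/2$ teams are prescribed those of the codeword of $\Sigma_{t+1}$.
After a team that is not alert has moved, the classes of its members' positions display its bijection, and hence its bit.

Suppose a member of team $J$ is about to move in round $t$. We claim that the configuration determines $\Xi_t$.
If $J<m/2$, the last $m/2$ teams still display the codeword of $\Sigma_t$ that they wrote in round $t-1$.
If $J\ge m/2$, the first $m/2$ teams display it.
At most $R$ bits are wrong or unreadable, so $\Sigma_t$ can be decoded.
Next, each team before $J$ that is not alert in round $t$ shows one value of $\pi^c_t$.
Each team after $J$ that was not alert in round $t-1$ shows one value of $\pi^c_{t-1}$, and hence one of $\pi^c_t$, since $\Sigma_t$ records $\gamma_t$.
These values are distinct, and there are at least $m-1-2R$ of them.
So only $O(\ell^8)\le T$ values of $\pi^c_t$ remain unknown.
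They are determined by \eqref{checksum}, since Vandermonde matrices are invertible. This proves the claim.

Given the environment, the probability of the moves made so far depends only on $(\Xi_{t'})_{t'\le t}$ and on those bits of the codeword of $\Sigma_{t+1}$ that have been displayed in the present round.
These are the bits of the teams in the second half that are not alert and in which at least two members have moved.
Hence, given all earlier moves, the law of $\Xi_{t+1}$ is the transition law from $\Xi_t$ conditioned on the displayed bits.
This law is a function of the configuration.
The bundles already taken by the walker's teammates can be read from their positions.
It follows that the law of the walker's bundle, and therefore the law of its move, is a function of the configuration and of whose turn it is.

The coupling is thus Markovian, and it has $3m=n-O(\log^8n)$ walkers.
\qed

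\begin{remark}
The configurations at the ends of rounds form a finite Markov chain.
Starting it from the Ces\`aro limit of its laws makes each walker a stationary simple random walk.
\end{remark}

\subsection{Proof of Theorem \ref{oneavoid}}
Let $n=k+\lceil2C_0\log^8k\rceil$.
For large $k$, Theorem \ref{main} gives an avoidance coupling of at least $k$ walkers on $K_n^*$.
Recording the visits of $k$ of them to one fixed vertex gives a $1$-avoidance coupling of Bernoulli($1/n$) walkers \cite[Lemma 5.2]{AHMWW}. So $1/p_k\le n$.

Conversely, \cite[Theorem 1.1]{BS} states that $p(1-p\log p)\le1/k$ whenever a $1$-avoidance coupling of $k$ Bernoulli($p$) walkers exists.
In particular $p_k\le1/k$, so $kp_k\to1$, and
\[
\frac1{p_k}-k\ge kp_k\log\frac1{p_k}=(1+o(1))\log k .
\]
\qed

\end{document}
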